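# Compatible intertwiners for all finite groups of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamgarpour and Thomas constructed compatible intertwiners between the induced models of an irreducible representation of a finite $p$-group of nilpotence class less than $p$. We remove both the bound on the class and the nilpotence hypothesis. Natural compatible intertwiners exist for every odd-degree irreducible representation of every finite solvable group, and so for all groups of odd order. For $p$-groups of arbitrary class, $p$ odd, they have a closed formula. The original formula remains valid for a family of $p$-groups of unbounded class. In general, however, the functional of the orbit method must be replaced by a weaker object, already in class $p$. For $2$-groups, compatibility holds up to fourth roots of unity, and this is optimal.

## 1. Introduction

### 1.1. The problem and the known results

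Let $\chi$ be an irreducible character of degree $n$ of a finite group $G$. A *monomial pair* for $\chi$ is a subgroup $P$ with a linear character $\lambda$ that induces $\chi$. Its model is the left ideal
$$V_\lambda=\mathbb CG\,e_\lambda,\qquad e_\lambda=\frac1{|P|}\sum_{a\in P}\lambda(a)^{-1}a .$$
The map $\phi\mapsto\sum\phi(g)g^{-1}$ identifies the function model of [KT] with $V_\lambda$.

If $\lambda_1=\lambda_2$ on $P_1\cap P_2$, then $\xi\mapsto \xi e_{\lambda_1}$ is an isomorphism $V_{\lambda_2}\to V_{\lambda_1}$. Let $\Phi_{12}$ be its positive multiple that is unitary. These operators are not compatible: $\Phi_{12}\Phi_{23}\Phi_{31}$ is a scalar $\alpha_{123}$, usually different from $1$.

Suppose $p$ is odd, $G$ is a $p$-group of class $<p$ with Lie ring $\mathfrak g$, and $f\in\operatorname{Hom}(\mathfrak g,\mathbb C^\times)$. Kamgarpour and Thomas [KT] prove two theorems about the pairs $(P,f|_P)$ given by polarizations of $f$.

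* **Reduction.** The scalar $\alpha$ equals the corresponding scalar for the Heisenberg group of the form $f([x,y])$.
* **Compatibility.** Once the polarizations are oriented, the $\Phi_{12}$ become compatible after multiplication by explicit fourth roots of unity.

I know of no extension of these theorems to a larger class of finite groups. Other constructions of canonical intertwiners [GH, LL, Ly] concern Heisenberg groups. The orbit method itself is known for uniform and related pro-$p$ groups [BS, GS2]. Howe [Ho] and Isaacs [Is] reduce extension problems for characters to Heisenberg groups, and Dade and Loukaki [DL] compare reductions of this kind.

### 1.2. New results

An *orientation* of $(P,\lambda)$ is the class of a vector $g_1e_\lambda\wedge\dots\wedge g_ne_\lambda\in\det V_\lambda$ modulo roots of unity of odd order, where $g_1,\dots,g_n$ represent $G/P$. If $|G|$ is odd, this is an ordering of $G/P$ up to even permutations.

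**Theorem A.** *Let $G$ be a finite solvable group and $\chi$ an irreducible character of odd degree. One can attach to $(G,\chi)$ a set $X$ of base points, to each $x\in X$ a set of monomial pairs for $\chi$, called the polarizations of $x$, and to any two oriented polarizations of $x$ a unitary $G$-isomorphism $\Psi^x_{12}:V_{\lambda_2}\to V_{\lambda_1}$, so that:*

1. *all these data commute with isomorphisms of groups;*
2. *$G$ acts transitively on $X$ by conjugation;*
3. *every monomial pair for $\chi$ is conjugate to a polarization of $x$;*
4. *$\Psi^x_{12}\Psi^x_{23}=\Psi^x_{13}$.*

By the Feit–Thompson theorem, this covers every irreducible character of every group of odd order.

Properties 1–4 are what [KT] provides in class $<p$, with $X$ the coadjoint orbit $\Omega$. There, property 3 follows from $\langle\chi|_P,\lambda\rangle=|\Omega|^{-1/2}\#\{f\in\Omega:f|_P=\lambda\}$.

For monomial $\chi$, the $\Psi^x$-compatible families of vectors form a canonical model $V_x$ of $\chi$, on which $G\rtimes\operatorname{Aut}(G)_x$ acts. The mere existence of such an extension of $\chi$ can be obtained by the methods of [Ho, Is]. The new point is that it is identified naturally with monomial models from every conjugacy class at once.

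**Theorem B.** *Let $G$ be a $p$-group of any class, with $p$ odd.*

1. *A base point $x$ is given by a function $f_x$ on a subgroup $K$ such that*
$$f_x(ab)=f_x(a)f_x(b)\beta(a,b)\tag{1}$$
*for an alternating bicharacter $\beta$ of $K$. A monomial pair for $\chi$ is a polarization of $x$ if and only if $\lambda=f_x$ on $P\cap K$.*
2. *Let $Z$ be the radical of $\beta$, $\theta=f_x|_Z$ and $L_i=(P_i\cap K)Z$. Put $p^*=(-1)^{(p-1)/2}p$. Then*
$$\Psi^x_{12}(\xi)=\pm(\sqrt{p^*})^{m}\;\xi\, e_\theta\, e_{\lambda_1},\qquad p^m=|Z:Z\cap P_1|\,|Z:Z\cap P_2|\,|L_1:L_1\cap L_2|,$$
*with the unique sign that matches the orientations. In particular, $V_x$ is defined over $\mathbb Q(\mu_{\exp G})$.*
3. *If the class is less than $p$, each $f$ in the coadjoint orbit restricts naturally to a base point $x$. Every polarization of $f$ is a polarization of $x$, and for these $\Psi^x_{12}\in\mu_4\Phi_{12}$.*

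So in class $<p$ we recover the system of [KT], up to rescaling each oriented model by a fourth root of unity.

The next theorem extends the statements of [KT] without changing them. Let $p$ be odd, and let $\mathfrak g$ be one of the following.

* **(a)** A Lie ring of $p$-power order and class $<p$.
* **(b)** A quotient $\mathfrak L/\mathfrak L_r$. Here $\mathfrak L$ is a $\mathbb Z_p$-Lie algebra, free of finite rank, with open submodules $\mathfrak L=\mathfrak L_0\supseteq\mathfrak L_1\supseteq\cdots$ of zero intersection such that
$$[\mathfrak L,\mathfrak L_i]\subseteq\mathfrak L_{i+1},\qquad(\operatorname{ad}\mathfrak L)^{p-2}\mathfrak L_i\subseteq p\,\mathfrak L_{i+1}.$$

The Campbell–Hausdorff series makes $\mathfrak g$ a finite $p$-group $G$; for (b), see [GS1]. If $p\ge5$, case (b) includes every $\mathfrak L$ with $[\mathfrak L,\mathfrak L]\subseteq p\mathfrak L$, filtered by $p^i\mathfrak L$. An example is $\ker\big(GL_k(\mathbb Z/p^{r+1})\to GL_k(\mathbb Z/p)\big)$, which has class $r$ for $k\ge2$.

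A *polarization* of $f\in\operatorname{Hom}(\mathfrak g,\mathbb C^\times)$ is an additive subgroup, maximal isotropic for $B(x,y)=f([x,y])$, which is also a subgroup of $G$ on which $f$ is multiplicative. In case (a) this is the usual notion.

**Theorem C.** *In cases (a) and (b), every $f$ has polarizations, and they all induce the same irreducible character. The scalar $\alpha$ equals that of the Heisenberg group of $(\mathfrak g,B)$. Hence the operators given by the formula of [KT] are compatible.*

**Theorem D.**

1. *For every prime $p$ there is a $p$-group $G$ of class exactly $p$, with an irreducible character $\chi$, such that no function on $G$ restricts to a member of every conjugacy class of monomial pairs for $\chi$.*
2. *For all irreducible characters of finite $2$-groups, Theorem A holds, without orientations, for intertwiners defined up to $\mu_4$.*
3. *For the characters of degree $8$ of $C_4\circ 2^{1+6}$, it fails even for intertwiners defined up to sign, whatever natural notion of orientation is used.*

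Part 1 explains why $f_x$ is only partially defined. Part 3 shows that "odd degree" cannot be dropped from Theorem A. Taking tensor products, Theorem A and part 2 give compatibility up to $\mu_4$ for every finite nilpotent group.

Several ideas are borrowed. The zigzags of §3 are modelled on Drinfeld's neighbouring polarizations in [KT]. The reduction by characteristic subgroups follows P. Hall, Howe and Isaacs. The group law $\circ$ in §2 is Baer's, and the operators $t_f$ are the phase-point operators of the discrete Wigner function. Section 5 uses Vergne's construction of polarizations. The normalization by $1+i$ in §6 is familiar from the qubit Clifford group.

## 2. Lines and Pauli groups

Write $\mathbb T$ for the unit circle, $\mu$ for the group of all roots of unity, and $\operatorname{ph}(z)=z/|z|$.

### 2.1. Lines

Fix a unitary representation $V$ with character $\chi$, and identify $\operatorname{End}V$ with the corresponding block of $\mathbb CG$. Let $(P,\lambda)$ be a monomial pair. By Frobenius reciprocity, $e_\lambda$ lies in this block and equals $vv^*$ for a unit vector $v$.

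The translates of $\mathbb Cv$ form a *frame*, that is, a $G$-stable decomposition of $V$ into orthogonal lines. Monomial pairs correspond to lines of frames, and their conjugacy classes correspond to frames.

Let $\theta$ be a linear character of any subgroup $Z$. Since $v^*gv=0$ for $g\notin P$,
$$\|e_\theta v\|^2=\begin{cases}|Z:Z\cap P|^{-1}&\text{if }\theta=\lambda\text{ on }Z\cap P,\\0&\text{otherwise.}\end{cases}\tag2$$

We have $V_\lambda=\{wv^*:w\in V\}$. Unit vectors $v_1,v_2$ on two such lines give a unitary intertwiner
$$J(v_1,v_2):V_{\lambda_2}\to V_{\lambda_1},\qquad wv_2^*\mapsto wv_1^* .$$
Whenever the operators $\Phi$ are defined,
$$\Phi_{12}=\operatorname{ph}(v_2^*v_1)\,J(v_1,v_2),\qquad \alpha_{123}=\operatorname{ph}\operatorname{tr}(e_{\lambda_3}e_{\lambda_2}e_{\lambda_1}).\tag3$$

### 2.2. Pauli groups

A *Pauli group* on a $d$-dimensional Hilbert space $W$ is an irreducible group $E$ with $\mathbb T\subseteq E\subseteq U(W)$ such that $M=E/\mathbb T$ is finite abelian. We use the following standard facts.

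* The rule $ab=\omega(a,b)ba$ defines a nondegenerate alternating bicharacter $\omega$ of $M$.
* Nonscalar elements have trace zero, and representatives of $M$ form a basis of $\operatorname{End}W$. So $|M|=d^2$.
* A maximal abelian subgroup has index $d$. Its eigenspaces are lines, and it is the stabilizer in $E$ of each of them.

For the rest of §2 let $d$ be odd, and let $\beta$ be the unique bicharacter of $M$ with $\beta^2=\omega$. A *point* of $E$ is a function $f:E\to\mathbb T$ that is the identity on $\mathbb T$ and satisfies (1). Points are characters for the abelian group law $a\circ b=\beta(a,b)^{-1}ab$. Hence they exist, and they form a torsor under the dual group $\widehat M$.

**Lemma 1.** *An irreducible subgroup of $U(W)$ that normalizes $E$ is transitive on the points of $E$.*

*Proof.* By Fourier inversion, the operators $t_f=\sum_{a\in E/\mathbb T}f(a)^{-1}a$ form a basis of $\operatorname{End}W$. The subgroup permutes this basis by conjugation. The orbit sums are linearly independent invariants, so by Schur's lemma there is one orbit. ∎

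A *cell* is a triple $y=(W,E,f)$ with $f$ a point of $E$. A unit vector $u\in W$ is *special* for $y$ if $au=f(a)u$ for all $a$ in some maximal abelian subgroup $L$.

The projection onto the special line of $L$ is $e_L=d^{-1}\sum_{a\in L/\mathbb T}w(a)$, where $w(a)=f(a)^{-1}a$. Write $M$ additively. Since $w(a)w(b)=\beta(a,b)w(a+b)$,
$$\operatorname{tr}(e_{L_1}e_{L_2}e_{L_3})=d^{-2}\sum_{\substack{a_i\in L_i/\mathbb T\\a_1+a_2+a_3=0}}\beta(a_1,a_2).\tag4$$

The sum has the form $\sum_t s(t,t)$ for a symmetric bicharacter $s$ of an abelian group of odd order. The fourth power of such a Gauss sum is a positive real number. Indeed, one divides by the radical of $s$, and the nondegenerate case is classical (see [KT, Appendix B]).

It follows that
$$u\sim u'\iff (u^*u')^4>0$$
is an equivalence relation on special vectors, and that each class meets each special line in one $\mu_4$-orbit. Let $\Theta(y)$ be the set of classes. It is a torsor under $\mathbb T/\mu_4$.

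An element of $E$ has finite order if and only if its determinant lies in $\mu$, so these elements form a subgroup. For $u$ special with stabilizer $L$, put
$$\operatorname{vol}_W(u)=a_1u\wedge\dots\wedge a_du\pmod\mu,$$
where the $a_j$ are representatives of $E/L$ of finite order.

**Lemma 2.** *If $u\sim u'$, then $\operatorname{vol}_W(u)=\operatorname{vol}_W(u')$.*

*Proof.* Let $L,L'$ be the stabilizers and $L_0=L\cap L'$. Use the bases $(cl'u)$ and $(clu')$. Here $c$, $l$ and $l'$ run through representatives of $E/LL'$, $L/L_0$ and $L'/L_0$ on which $f=1$. Such representatives have finite order.

Vectors with different $c$ have different $L_0$-characters, so they are orthogonal. For equal $c$, the inner product is $\omega(l,l')\,u^*u'$. Thus the change of basis is block diagonal, and each block is a fourth root of unity times the unitary Fourier matrix $F$ of $L/L_0$. Since $FF^{t}$ is a permutation matrix, $\det F\in\mu_4$. ∎

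## 3. Proof of Theorem A

In §§3.1–3.3, $V$ has odd dimension and $\Gamma\subseteq U(V)$ is an irreducible group containing $\mathbb T$, with $\Gamma/\mathbb T$ finite solvable. *Natural* means commuting with unitary isomorphisms of pairs $(V,\Gamma)$.

### 3.1. Structures

An induction on $\dim V$ does not preserve the class of frames, so we enlarge that class. A *structure* is a $\Gamma$-stable family of pairs $(W,E)$, called blocks, such that the spaces $W$ form an orthogonal decomposition of $V$ and each $E$ is a Pauli group on its $W$. Frames are the structures with $\dim W=1$.

By irreducibility, $\Gamma$ is transitive on the blocks, and the stabilizer $\Gamma_W$ is irreducible on $W$. So $\dim W$ is odd. By Lemma 1, **$\Gamma$ is transitive on the cells $(W,E,f)$ of any structure.**

Suppose abelian subgroups $\mathbb T\subseteq I\subseteq E$ are chosen $\Gamma$-equivariantly in the blocks of a structure $\mathcal S$. The *refinement* $\mathcal S'$ along $I$ has blocks $(W_\kappa,C_E(I)|_{W_\kappa})$, where $W_\kappa$ runs through the eigenspaces of $I$. These are Pauli groups by Clifford theory.

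A cell $y=(W,E,f)$ of $\mathcal S$ maps to the cell $y'$ of $\mathcal S'$ given by
$$\kappa=f|_I,\qquad f'(a|_{W_\kappa})=f(a)\quad\text{for }a\in C_E(I).$$
This is well defined, because the kernel of $C_E(I)$ on $W_\kappa$ is $\ker\kappa$. The map $y\mapsto y'$ is equivariant, hence surjective. Special vectors of $y'$ are special for $y$, which gives a bijection
$$\Theta(y')\cong\Theta(y).\tag5$$

A *zigzag* is a finite sequence of structures in which, of any two consecutive terms, one is a given refinement of the other. A *path* along it is a sequence of cells, one from each structure, that match under the refinement maps. Every cell of the last structure is the end of some path.

### 3.2. Absorbing a normal subgroup

**Lemma 3.** *Let $\mathbb T\subseteq N\trianglelefteq\Gamma$, with $N/\mathbb T$ an abelian $p$-group. Every structure $\mathcal S$ has an iterated refinement $\mathcal S^-$ that is also a refinement of a structure $\mathcal S^+$, such that:*

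1. *$N$ preserves each block $(W^+,E^+)$ of $\mathcal S^+$, and $N|_{W^+}\subseteq E^+$;*
2. *a cell $(W^+,E^+,f^+)$ is determined by its image in $\mathcal S^-$ and the restriction of $f^+$ to $N|_{W^+}$.*

*The construction is natural in $(V,\Gamma,N,\mathcal S)$.*

*Proof.* **Construction of $\mathcal S^-$.** For a block $(W,E)$, let $N_W=N\cap\Gamma_W$. It acts on $M=E/\mathbb T$ through a $p$-group. Let $M_0$ be the subgroup of fixed elements, and let $M_1=M_0^\perp$.

If the isotropic subgroup $M_0\cap M_1$ is nonzero, refine along its preimage and repeat. The dimension of the blocks drops each time. So we reach a structure $\mathcal S^-$ with $M=M_0\oplus M_1$ in each block.

We claim that now $M_1=0$. The $p$-group $N_W/\mathbb T$ fixes no nonzero element of $M_1\cong\widehat{M_1}$, so $p\nmid|M_1|$. Consider the restrictions of the points of $E$ to the preimage of $M_1$. They form a torsor under $\widehat{M_1}$. The group $N_W$ fixes at least one of them, because their number is prime to $p$. It fixes at most one, because it fixes no nontrivial character of $M_1$. Since $N_W\trianglelefteq\Gamma_W$, this restriction is fixed by $\Gamma_W$. By Lemma 1 the torsor has only one element, which proves the claim.

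Thus each $n\in N_W$ acts trivially on $M$, and so induces an inner automorphism of $E$. By Schur's lemma, $N_W|_W\subseteq E$.

**Construction of $\mathcal S^+$.** For a block $(W,E)$ of $\mathcal S^-$, put $W^+=\bigoplus_{n\in N/N_W}nW$. Let $C$ be the group of unitary operators $c$ on $W^+$ such that:

* $cW=W$ and $c|_W\in E$;
* $cn=\nu(n)nc$ for all $n\in N$, for some character $\nu$ of $N/\mathbb T$.

The map $c\mapsto(c|_W,\nu)$ is an isomorphism onto the group of pairs $(a,\nu)$ with $\nu(n)=\omega(a,n|_W)$ for all $n\in N_W$. Its inverse is given by $c(nw)=\nu(n)\,naw$. Therefore $C/\mathbb T$ is finite abelian, and $C\to E$ is onto. Also $N_W|_{W^+}\subseteq C$.

Put $E^+=C\cdot N|_{W^+}$. This group is finite abelian modulo $\mathbb T$. The subgroup
$$I=\{c\in C:c|_W\in\mathbb T\}\cong\mathbb T\times\widehat{N/N_W}$$
has the spaces $nW$ as its eigenspaces, and its centralizer in $E^+$ is $C$. The group $N$ permutes these eigenspaces transitively, and $C$ is irreducible on $W$. Hence $E^+$ is irreducible, so it is a Pauli group.

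Replacing $W$ by $nW$ replaces $C$ and $I$ by their $n$-conjugates, which are again $C$ and $I$. So the pairs $(W^+,E^+)$ form a structure $\mathcal S^+$, and its refinement along $I$ is $\mathcal S^-$.

Property 1 holds by construction. For property 2, the image of a cell determines $W^+$ and $f^+|_C$, and $E^+=C\cdot N|_{W^+}$. ∎

### 3.3. The distinguished structure

**Proposition 4.** *There is a natural structure $\mathcal S_\Gamma$, and for every structure $\mathcal S$ a natural zigzag from $\mathcal S$ to $\mathcal S_\Gamma$, such that a path along this zigzag is determined by its two endpoints.*

*Proof.* Use induction on $\dim V$. If $\dim V=1$, there is one structure and one cell.

Otherwise let $p$ be the least prime with $O_p(\Gamma/\mathbb T)\ne1$. It exists by solvability. Define $N_1$ by
$$N_1/\mathbb T=\Omega_1Z(O_p(\Gamma/\mathbb T)),$$
where $\Omega_1$ denotes the elements of order dividing $p$. Put $N=Z(N_1)$ if this group is not $\mathbb T$ (Case 1), and $N=N_1$ otherwise (Case 2).

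Start the zigzag with the one from $\mathcal S$ to $\mathcal S^+$ given by Lemma 3.

**Case 1: $N$ is abelian.** Let $V=\bigoplus V_\theta$ be its eigenspace decomposition. Each $V_\theta$ is a proper subspace of odd dimension, and its stabilizer acts on it as an irreducible group $\Gamma_\theta$. Let $\mathcal S_\Gamma$ be the union of the structures $\mathcal S_{\Gamma_\theta}$.

Refine $\mathcal S^+$ along $N$. The result is a union of $\Gamma_\theta$-structures on the spaces $V_\theta$. Continue with the zigzags given by induction. By naturality, $\Gamma$ permutes these zigzags, so their union is a zigzag of $\Gamma$-structures.

If a path ends in $V_\theta$, then its cell in $\mathcal S^+$ satisfies $f^+|_N=\theta$. By Lemma 3, this cell is determined by the endpoints. By induction, so is the rest of the path.

**Case 2: $Z(N)=\mathbb T$.** Then $V=S\otimes U$, where $N$ is a Pauli group on $S$ and $\dim S>1$. This factorization is unique up to unitary isomorphisms of the factors. Each $g\in\Gamma$ has the form $g_S\otimes g_U$. The operators $g_U$ form an irreducible group $\Gamma_U$, and $\Gamma_U/\mathbb T$ is a quotient of $\Gamma/\mathbb T$.

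In a block of $\mathcal S^+$ we have $E^+=N\cdot C_{E^+}(N)$, because $N/\mathbb T$ is nondegenerate. So the block has the form $(S\otimes W',N\otimes E')$. The pairs $(W',E')$ form a $\Gamma_U$-structure. A cell of $\mathcal S^+$ is a point of $N$ together with a cell of this structure.

Put $\mathcal S_\Gamma=(S,N)\otimes\mathcal S_{\Gamma_U}$. Continue with the inductive zigzag on $U$, tensored with $(S,N)$. Along this part of a path the point of $N$ is constant, so the endpoint determines $f^+|_N$. Lemma 3 and induction again give uniqueness.

In both cases no arbitrary choice was made, so the construction is natural. ∎

### 3.4. The intertwiners

Let $\Gamma$ be generated by $\mathbb T$ and the image of $G$ in $U(V)$. Define $X$ to be the set of cells of $\mathcal S_\Gamma$. Cells are described by data in $\operatorname{End}V\subseteq\mathbb CG$, so $X$ does not depend on the choice of $V$.

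Call a line $\ell$ of a frame, or the corresponding monomial pair, a *polarization of $x$* if a path joins $\ell$ to $x$ along the zigzag of that frame. Properties 2 and 3 of Theorem A follow from §3.1. The path is unique, so (5) gives a natural bijection $\Theta(\ell)\cong\Theta(x)$.

For two polarizations, choose unit vectors $v_i\in\ell_i$ with the same image in $\Theta(x)$. Then $J_{12}=J(v_1,v_2)$ is well defined and natural up to $\mu_4$, and
$$J_{12}J_{23}\in\mu_4J_{13}.$$

We claim that the determinant of $J_{12}$, in the bases used to define orientations, is a root of unity. For a special vector $u$ of a cell $(W,E,f)$ of any structure, put
$$\operatorname{vol}(u)=\bigwedge_{g\in G/G_W}g\operatorname{vol}_W(u)\in\det V\pmod\mu .$$
By Lemma 2, this depends only on the class of $u$.

It is also preserved by (5). Let $W'\subseteq W$ be a block of the refinement, and let $u\in W'$ be special. The two definitions move $\operatorname{vol}_{W'}(u)$ to another eigenspace $W_\kappa$ in different ways. One uses some $a\in E$ of finite order, and the other uses some $g\in G_W$. The operator $a^{-1}g$ on $W$ has finite order modulo $\mathbb T$, and its determinant is in $\mu$. So it has finite order, and its determinant on $W'$ is in $\mu$.

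Hence $\operatorname{vol}(v_1)=\operatorname{vol}(v_2)$, which is the claim.

Since $n$ is odd, $z\mapsto z^n$ is a bijection of the group $\mu_{2^\infty}$ of roots of unity of $2$-power order. So exactly one element of $\mu_{2^\infty}J_{12}$ carries the orientation of $V_{\lambda_2}$ to that of $V_{\lambda_1}$. Define $\Psi^x_{12}$ to be this element. Its uniqueness gives properties 1 and 4. ∎

## 4. The closed formula

In the next definition and lemma, $G$ is any finite group.

Call $W\subseteq V$ a *Heisenberg block* if its $G$-translates form an orthogonal decomposition of $V$ and, for its stabilizer $K$, the group $E=\mathbb T\cdot K|_W$ is a Pauli group. Let $d=\dim W$. Let $Z\le K$ be the subgroup acting on $W$ by scalars, through the character $\theta$. Since $|K:Z|=d^2$, we have $\operatorname{Ind}_Z^G\theta=d\chi$. So $e_\theta$ is the orthogonal projection onto $W$.

**Lemma 5.** *Let $(P,\lambda)$ be a monomial pair with vector $v$, and suppose $e_\theta v\ne0$. Then $\mathbb T\cdot(P\cap K)|_W$ is maximal abelian in $E$, and $P\cap K$ acts on $e_\theta v$ by $\lambda$.*

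*Proof.* The group $K$ commutes with $e_\theta$, which gives the last statement. The image of $P\cap K$ has scalar commutators and an eigenvector, so it is abelian.

Let $k$ run through representatives of $K/Z(P\cap K)$. The nonzero vectors $ke_\theta v\in W$ are supported on the disjoint subsets $kZP/P$ of the frame. Hence $|K:Z(P\cap K)|\le d$, which proves maximality. ∎

We also need the following observation.

**Lemma 6.** *Let $K\le G$ have odd order. Let $f:K\to\mathbb T$ satisfy (1) for an alternating bicharacter $\beta$ with radical $Z$. Suppose $(P,f|_P)$ is a monomial pair with vector $v$ and $Z\le P\le K$. Then $W=\mathbb CKv$ is a Heisenberg block, $E/\mathbb T=K/Z$, and $f$ comes from a point of $E$.*

*Proof.* The representation $V$ is induced from $W$. By (1), $f|_Z$ is a $K$-invariant character, so $Z$ acts on $W$ through it. Comparing $f(ab)$ and $f(ba)$ shows that $ab=\beta(a,b)^2ba$ on $W$. So $Z$ is exactly the subgroup acting by scalars, and $c\,k|_W\mapsto cf(k)$, for $c\in\mathbb T$, is a point. ∎

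**Proof of Theorem B, parts 1 and 2.** When $\Gamma/\mathbb T$ is a $p$-group, Case 2 of Proposition 4 forces $\Gamma=N$. Indeed, $N/\mathbb T$ is central and nondegenerate, so $\Gamma=N\,C_\Gamma(N)$. The normal subgroup $C_\Gamma(N)/\mathbb T$ meets $\Omega_1Z(\Gamma/\mathbb T)$ trivially, so it is trivial.

The recursion therefore applies Case 1 until it reaches a Heisenberg block $W$. A base point is such a block together with a point of $E$. Pulling the point back to $K$ gives $f_x$, and $f_x$ determines $x$.

Now follow a line $\ell=\mathbb Cv$ of a frame through the recursion. For a frame, $\mathcal S^-=\mathcal S$ and $W^+$ is the span of $Nv$.

In Case 1, the $N$-eigenspaces in $W^+$ are the lines $\ell'$ spanned by the nonzero projections of $v$. So the next structure is again a frame. Some line $n\ell$ is joined to $\ell'$, and $N$ fixes $\ell'$, so $\ell$ is joined to $\ell'$. The class of $v$ goes to that of its normalized projection, since their inner product is positive.

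In Case 2, $\mathcal S^+=\mathcal S_\Gamma$, and a line is joined to $x$ exactly when its unit vectors are special for $x$.

So $\ell$ is a polarization of $x$ if and only if $e_\theta v\neq0$ and $u=e_\theta v/\|e_\theta v\|$ is special. In that case $v$ maps to the class of $u$. By (2) and Lemma 5, this condition says that $\lambda=f_x$ on $P\cap K$. This proves part 1.

Choose $v_1,v_2$ with $u_1\sim u_2$. The operator $T:\xi\mapsto\xi e_\theta e_{\lambda_1}$ equals $(v_2^*e_\theta v_1)J(v_1,v_2)$. By (2),
$$v_2^*e_\theta v_1=\|e_\theta v_1\|\,\|e_\theta v_2\|\;u_2^*u_1\in p^{-m/2}\mu_4 .$$
Hence $(\sqrt{p^*})^mT\in\mu_4J_{12}$. Its determinant is a root of unity in $\mathbb Q(\mu_{\exp G})$, so it has odd order up to sign. Since $n$ is odd, exactly one of $\pm(\sqrt{p^*})^mT$ matches the orientations. This proves part 2. ∎

## 5. Groups with a Lie ring

### 5.1. The group law

Let $\mathfrak g$ be as in (a) or (b). Choose ideals $0=\mathfrak n_0\subset\dots\subset\mathfrak n_s=\mathfrak g$ with successive indices $p$ and $[\mathfrak g,\mathfrak n_j]\subseteq\mathfrak n_{j-1}$. In case (b), choose them to refine the given filtration.

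The term of degree $k$ in the Campbell–Hausdorff series is a $\mathbb Z_p$-combination of Lie monomials divided by $p^e$, where $e=\lfloor(k-1)/(p-1)\rfloor$ [Bo, Ch. II, §8]. Thus
$$xy=x+y+\tfrac12[x,y]+h(x,y),$$
where $h$ is a $\mathbb Z_p$-combination of values of multi-additive operations $\tau=p^{-e}\cdot(\text{Lie monomial})$ in $k\ge3$ variables. In case (a), only $k<p$ occurs, and then $e=0$.

Each $\operatorname{ad}z$ acts on each $\tau$ as a derivation. Moreover,
$$x_a\in\mathfrak n_j\ \Longrightarrow\ \tau(x_1,\dots,x_k)\in\sum_{b\ne a}[x_b,\mathfrak n_{j-1}].\tag6$$
To see this, write the monomial as an integer combination of terms $\operatorname{ad}x_{b_1}\cdots\operatorname{ad}x_{b_{k-1}}(x_a)$. This settles case (a). In case (b), we have $e(p-2)\le k-2$, so
$$p^{-e}(\operatorname{ad}\mathfrak L)^{k-2}\mathfrak L_i\subseteq\mathfrak L_{i+\max(e,1)}.$$
This proves (6). It also shows that the operations $\tau$ descend to $\mathfrak g$, and that only finitely many are nonzero there.

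### 5.2. Polarizations induce irreducibly

Let $\perp$ refer to $B$. Conjugation by $x$ is $1+(\operatorname{ad}x)\circ\sum_k(\operatorname{ad}x)^k/(k+1)!$, with the sum truncated at $k=p-2$ in case (a). Since $v_p((k+1)!)\le k/(p-1)$, the sum is a unipotent additive automorphism of $\mathfrak g$. So the stabilizer of $f$ in $G$ is $\mathfrak g^\perp$.

Let $\mathfrak p$ be a polarization. The $\mathfrak p$-orbit of $f$ has $|\mathfrak p:\mathfrak g^\perp|=|\mathfrak g:\mathfrak p|$ elements, all equal to $f$ on $\mathfrak p$. It therefore consists of all additive characters extending $f|_{\mathfrak p}$.

Suppose $f=gf$ on $\mathfrak p\cap g\mathfrak pg^{-1}$. Then some additive character equals $f$ on $\mathfrak p$ and equals $gf$ on $g\mathfrak pg^{-1}$. It can be written as $af=gbf$ with $a,b\in\mathfrak p$. Hence $a^{-1}gb\in\mathfrak g^\perp\subseteq\mathfrak p$, and $g\in\mathfrak p$. By Mackey's criterion, $f|_{\mathfrak p}$ induces irreducibly.

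The characters of two polarizations agree on the intersection, so they induce the same irreducible character.

### 5.3. Chains of polarizations

Put $\mathfrak r_j=\mathfrak n_j\cap\mathfrak n_j^\perp$ and $\mathfrak v_i=\sum_{j\le i}\mathfrak r_j$. The group $\mathfrak v_i$ is isotropic. We claim that
$$\mathfrak n_i\cap\mathfrak v_i^\perp=\mathfrak v_i,\qquad\mathfrak v_i^\perp=\mathfrak v_i+\mathfrak n_i^\perp.\tag7$$

The first equality implies the second. If $x\perp\mathfrak v_i$, then $B(x,\cdot)$ is trivial on $\mathfrak r_i$. So it agrees on $\mathfrak n_i$ with $B(z,\cdot)$ for some $z\in\mathfrak n_i$, and $z\in\mathfrak n_i\cap\mathfrak v_i^\perp$.

We prove the first equality by induction. Let $x\in\mathfrak n_i\cap\mathfrak v_i^\perp$. After subtracting an element of $\mathfrak v_{i-1}$, we may assume $x\perp\mathfrak n_{i-1}$. If $x\in\mathfrak n_{i-1}$, then $x\in\mathfrak r_{i-1}$. Otherwise $x$ generates $\mathfrak n_i/\mathfrak n_{i-1}$, so $x\in\mathfrak r_i$.

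**Lemma 7.** *Let $x_1,\dots,x_k\in\mathfrak v_{i-1}^\perp$, with at least one of them in $\mathfrak v_i$. If $k=2$, then $[x_1,x_2]\in\mathfrak v_{i-1}$. If $k\ge3$, then $\tau(x_1,\dots,x_k)\in\mathfrak v_{i-1}\cap\ker f$.*

*Proof.* By (7) and additivity, we may assume that each argument lies in $\mathfrak n_{i-1}^\perp$ or in some $\mathfrak r_j$ with $1\le j\le i$, and that the latter occurs. Take the least $j$ that occurs. Then all arguments lie in $\mathfrak n_{j-1}^\perp$.

The value $w$ in question lies in $\mathfrak n_{j-1}$. For $k\ge3$ it lies in $\ker f$, by (6).

For $z\in\mathfrak n_{j-1}$, expand $[z,w]$ by the derivation rule. Each term lies in $\sum_b[x_b,\mathfrak n_{j-1}]\subseteq\ker f$. This is immediate for $k=2$, and follows from (6) for $k\ge3$. So $w\in\mathfrak r_{j-1}\subseteq\mathfrak v_{i-1}$. ∎

By (7) and Lemma 7, $\mathfrak v_s$ is a polarization. So polarizations exist.

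Now let $\mathfrak p\supseteq\mathfrak v_{i-1}$ be a polarization, and put $\mathfrak k=\mathfrak p+\mathfrak v_i$. Then $\mathfrak k^\perp=\mathfrak p\cap\mathfrak v_i^\perp\supseteq\mathfrak v_{i-1}$. We claim that for $x,x'\in\mathfrak k$,
$$f(xx')=f(x)f(x')B(x,x')^{1/2},\qquad xx'\equiv x+x'\pmod{\mathfrak k^\perp}.\tag8$$

Write $x=a+y$ and $x'=a'+y'$, with $a,a'\in\mathfrak p$ and $y,y'\in\mathfrak v_i$. By Lemma 7, $[x,x']-[a,a']\in\mathfrak v_{i-1}$, and
$$xx'\equiv aa'+y+y'+\tfrac12([x,x']-[a,a'])\pmod{\mathfrak v_{i-1}\cap\ker f}.$$
This gives the first formula in (8).

For the second, it remains to show that the element $aa'-a-a'$ of $\mathfrak p$ is orthogonal to every $z\in\mathfrak v_i$. Apply the derivation $\operatorname{ad}z$ to $\frac12[a,a']+h(a,a')$. Since $[z,a]$ and $[z,a']$ lie in $\mathfrak v_{i-1}$, every resulting term lies in $\ker f$, by isotropy of $\mathfrak p$ or by Lemma 7. This proves (8).

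By (8), $\mathfrak k$ is a subgroup of $G$, and the maximal isotropic subgroup $\mathfrak p'=\mathfrak k^\perp+\mathfrak v_i$ is a polarization. Call $\mathfrak p$ and $\mathfrak p'$ *adjacent*. Taking $i=1,\dots,s$ in turn joins every polarization to $\mathfrak v_s$ by a chain of adjacent ones.

### 5.4. Proof of Theorem C

Let $\mathfrak p,\mathfrak p'\subseteq\mathfrak k$ be adjacent, and let $\mathfrak q$ be any polarization. By (8) and Lemma 6, $\mathfrak k$ defines a Heisenberg block $W$ with $E/\mathbb T=\mathfrak k/\mathfrak k^\perp$, and $f$ defines a point of $E$.

The lines of $\mathfrak p$ and $\mathfrak p'$ lie in $W$. So in (3) we may replace the vector of $\mathfrak q$ by its normalized projection to $W$. By Lemma 5, this projection is special, with stabilizer given by $\mathfrak q\cap\mathfrak k$. Hence $\alpha(\mathfrak p,\mathfrak p',\mathfrak q)$ is the phase of the sum (4) for the images of $\mathfrak q\cap\mathfrak k$, $\mathfrak p'$ and $\mathfrak p$ in $\mathfrak k/\mathfrak k^\perp$.

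Apply the same argument in the Heisenberg group of $(\mathfrak g,B)$, using the subgroup lying over $\mathfrak k$. It gives the same sum.

Let $\delta$ be the ratio of the two functions $\alpha$. By (3), $\delta_{123}=b_{12}b_{23}b_{31}$ for scalars with $b_{ij}=b_{ji}^{-1}$ and $b_{ii}=1$. We have shown that $b_{\mathfrak p\mathfrak q}=b_{\mathfrak p\mathfrak p'}b_{\mathfrak p'\mathfrak q}$ for all $\mathfrak q$. So $\delta(\mathfrak p,\mathfrak q,\mathfrak q')=\delta(\mathfrak p',\mathfrak q,\mathfrak q')$. Moving along a chain from $\mathfrak p$ to $\mathfrak q$ gives $\delta=1$.

The correcting scalars of [KT] depend only on the additive group, the form $B$ and the oriented polarizations. They are unchanged on passing to the Heisenberg group, where they cancel $\alpha$ [KT, §§4–5]. So they cancel $\alpha$ for $G$ as well. ∎

### 5.5. Proof of Theorem B, part 3

Follow the recursion. Suppose it has reached a subspace $V'$ with stabilizer $H$, and that $V'$ is induced from a polarization of $f|_H$. Then $f$ is trivial on the kernel of $H$ on $V'$.

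In Case 1, let $A$ be the preimage of $N$ in $H$. Then $f$ is trivial on $[A,A]$, so by the Lazard correspondence $A$ is an isotropic ideal. Apply §5.3 to $H$, with a chain $(\mathfrak n_j)$ through $A$. This gives a polarization containing $A$. Pass to the eigenspace of $f|_A$, which is induced from this polarization.

At the last stage, triple commutators in $K$ act trivially, so $f|_K$ satisfies (1) with $\beta=B^{1/2}$. By Lemma 6 it is a base point $x$. By part 1, every polarization of $f$ is a polarization of $x$.

The normalized projections $u_i$ of $v_i$ belong to the pairs $(L_i,f|_{L_i})$, which are again polarizations of $f$. By Theorem C and (4), the relation $(v^*v')^4>0$ is transitive on the vectors of all polarizations of $f$. If $u_1\sim u_2$, apply this to the sequence $v_1,u_1,u_2,v_2$. We get $(v_2^*v_1)^4>0$. By (3) and part 2, $\Phi_{12}\in\mu_4J_{12}=\mu_4\Psi^x_{12}$. ∎

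## 6. Proof of Theorem D

### 6.1. No global functional in class $p$

Fix a nontrivial character $\psi$ of $\mathbb F_p$. Let $Q=1+t\,\mathbb F_p[t]/(t^p)$, and write $u_k$ for the coefficient of $t^k$ in $u$. Let $\mathcal B$ be the group of functions $u\mapsto\psi(\sum_{k=0}^{p-1}c_ku_k)$ on $Q$.

The group $H=\mathcal B\rtimes Q$ acts irreducibly on $U=\mathbb C[Q]$ by multiplications and translations. The abelian group $Q$ acts unipotently on $\mathcal B\cong\mathbb F_p^p$, and $1+t$ acts as a single Jordan block. So $H$ has class exactly $p$. Nonscalar elements of $H$ have trace zero. Hence the $p^{2p-2}$ lines $\mathbb Ch$ form an orthogonal decomposition of $\operatorname{End}U$.

Choose a character $\nu$ of $1+t\,\mathbb F_p[t]/(t^{p+1})$ with $\nu(1+ct^p)=\psi(c)$. Then $\phi(u)=\nu(u)\psi(-u_p)$ is a function on $Q$, and
$$\phi(uv)=\phi(u)\phi(v)\,\psi\Big(-\sum_{k=1}^{p-1}u_kv_{p-k}\Big),\qquad\phi(u)^p=\psi(u_1).$$
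Let $D$ be multiplication by $\phi$. It normalizes $\mathbb TH$, and $D^p$ is a nonscalar element of $\mathcal B$.

We use the following frames of $U$: the frame $\mathcal F_\infty$ of delta functions, the frame $\mathcal F_0$ of lines spanned by the functions in $\mathcal B$, and $\mathcal F_j=D^j\mathcal F_0$ for $j\in\mathbb Z/p$. With the convention $\infty+1=\infty$, we have $D\mathcal F_a=\mathcal F_{a+1}$.

Let $G=H\times H$ act on $\operatorname{End}U=U\otimes U^*$. This representation is irreducible. It has the frames
$$\mathcal F_a\otimes\mathcal F_b^*,\qquad\{\mathbb Ch:h\in H\},\qquad\{\mathbb CDh:h\in H\}.$$
Suppose a function as in the theorem exists. By (2), it selects one line in each frame so that no two selected lines are orthogonal.

Comparing the product frames, the selected lines must be $\ell_a\otimes m_b^*$, where $\ell_a\in\mathcal F_a$ is independent of $b$ and $m_b\in\mathcal F_b$ is independent of $a$. Let $T_0\in H$ and $T_1\in DH$ span the other two selected lines. Non-orthogonality forces $T_0m_a=\ell_a$ and $T_1m_a=\ell_{a+1}$.

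So $S=T_1T_0^{-1}=Dh$, with $h\in H$, satisfies $S\ell_a=\ell_{a+1}$. Since $S$ fixes $\ell_\infty$, we have $h\in\mathcal B$, and therefore $S^p=D^p$. But $S^p$ fixes $\ell_0$, whereas $D^p$ moves every line of $\mathcal F_0$. This contradiction proves part 1. ∎

This is an obstruction of Kochen–Specker type. Mermin–Peres systems arising from $p$-groups were recently found in [DDZ], by comparing assignments on abelian subgroups. The statement here is different, since each basis must be permuted by the whole group.

### 6.2. Compatibility up to $\mu_4$ for $2$-groups

Iterate the passage to an eigenspace in Case 1. The argument at the start of the proof of Theorem B does not use that $p$ is odd. So we obtain a natural $G$-orbit of Heisenberg blocks $W$ with $E/\mathbb T$ elementary abelian. Take these as base points. Call $\mathbb Cv$ a polarization of $W$ if $e_\theta v\ne0$. Every frame contains one.

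By Lemma 5, $u=e_\theta v/\|e_\theta v\|$ is an eigenvector of a maximal abelian subgroup $L$ of $E$. Put
$$\mathcal P=\{a\in E:a^2=\pm1\},\qquad R=\mathbb Z[i,\tfrac12].$$
Then $\mathcal P$ is a group, $\mathcal P\cap\mathbb T=\mu_4$ and $\mathbb T\mathcal P=E$. Let $\Lambda(u)$ be the $R$-span of $\mathcal Pu$. The projection $e=uu^*$ is an $R$-combination of elements of $L\cap\mathcal P$.

Suppose $|c|=1$ and $\Lambda(cu)=\Lambda(u)$. Since $u^*\mathcal Pu\subseteq\mu_4\cup\{0\}$, we get $c\in R$, and hence $c\in\mu_4$.

Let $e'$ be the projection onto another such eigenline. Choose $a\in\mathcal P$ with $e'au\ne0$. By (2) for the group $\mathcal P$, $\|e'au\|^2=2^{-k}$ for some $k$. The unit vector $u'=(1+i)^ke'au$ lies in $\Lambda(u)$, and $ea^{-1}u'=(1+i)^k2^{-k}u$. So $\Lambda(u')=\Lambda(u)$.

Hence the operators $J(v_1,v_2)$ with $\Lambda(u_1)=\Lambda(u_2)$ form exactly one $\mu_4$-orbit. These orbits are natural and closed under composition. This proves part 2. ∎

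### 6.3. Optimality

Let $G=C_4\circ2^{1+6}$, the three-qubit Pauli group, and let $A=\operatorname{Aut}(G)_\chi$. The extension
$$1\to\operatorname{Inn}(G)=\mathbb F_2^6\to A\to Sp_6(2)\to1$$
does not split ([Gr]; see also [Ga]).

Suppose a system defined up to sign exists. By transitivity on base points, a stabilizer $A_x$ maps onto $Sp_6(2)$. Its intersection with $\mathbb F_2^6$ is an invariant subspace, and it is nonzero because the extension does not split. So $A_x=A$.

Fix an oriented polarization $\pi$ of $x$. The operators $U_\sigma=\Psi^x_{\pi,\sigma\pi}\circ\sigma$ implement the automorphisms $\sigma\in A$ and satisfy $U_\sigma U_\tau=\pm U_{\sigma\tau}$. By Schur's lemma, any two operators that implement commuting automorphisms therefore have commutator $\pm1$.

Now label the basis of the first two qubits by $j=2j_1+j_0\in\mathbb Z/4$. The shift $j\mapsto j+1$ is an affine map of $\mathbb F_2^2$, so it normalizes $G$. So does multiplication by $i^j=(-1)^{j_1}i^{j_0}$. These two operators have commutator $\pm i$. They therefore implement commuting elements of $A$, which is a contradiction. This proves part 3. ∎
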